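\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{deff}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lom}{\mathcal{L}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\1}{\mathbf{1}}

\title[Sharp convergence rates for stochastic food chains]
{Stochastic Lotka--Volterra food chains with arbitrary noise:
ergodicity and sharp convergence rates}
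\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a stochastic Lotka--Volterra food chain with one prey, $n-1$ predators and no
competition among the predators. Nothing is assumed about the covariance matrix of the noise.
For all parameter values, critical ones included, we find the limit law and the almost sure
growth rate of every species. When all species persist, any nonzero noise forces convergence in
total variation.

We then determine the speed of this convergence. It is exponential if and only if the noise acts
on the prey alone. It is polynomial if the noise acts on a predator an even number of levels below
the apex, the apex included. In the remaining case it is faster than any power but not exponential.
The optimal polynomial exponent is one less than the tail index of the stationary distribution.
For two or three species, and for many longer chains, it equals twice the death rate of the apex
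predator divided by the variance of its noise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A model of an ecological community should say which species survive and how long the survivors
take to forget their initial densities. For deterministic Lotka--Volterra food chains the first
question was answered by Gard and Hallam \cite{GH79}. Hening and Nguyen \cite{HN18a} added
environmental fluctuations and considered the system
\begin{equation}\label{e:stoc}
\begin{split}
dX_1&=X_1(a_{10}-a_{11}X_1-a_{12}X_2)\,dt+X_1\,dE_1,\\
dX_i&=X_i(-a_{i0}+a_{i,i-1}X_{i-1}-a_{i,i+1}X_{i+1})\,dt+X_i\,dE_i,\qquad 2\le i\le n.
\end{split}
\end{equation}
Here $X_1$ is the density of the prey, $X_n$ is that of the apex predator, $X_{n+1}:=0$, and all
coefficients are positive. The noise is $\mathbf E=(E_1,\dots,E_n)^\top=\Gamma^\top\mathbf B$,
where $\mathbf B$ is a standard Brownian motion in $\R^n$. Its covariance matrix
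$\Sigma=\Gamma^\top\Gamma=(\sigma_{ik})$ may be singular.

Set $\tilde a_{10}=a_{10}-\sigma_{11}/2$ and $\tilde a_{i0}=a_{i0}+\sigma_{ii}/2$ for $i\ge2$.
Define
\[
\omega_1=1,\qquad \omega_2=\frac{a_{11}}{a_{21}},\qquad
\omega_{i+1}=\omega_{i-1}\frac{a_{i-1,i}}{a_{i+1,i}},\qquad
\kappa_j=\tilde a_{10}-\sum_{i=2}^j\omega_i\tilde a_{i0}.
\]
The number $\kappa_j$ is the threshold $\tilde\kappa(j)$ of \cite{HN18a}, and
$\kappa_1>\dots>\kappa_n$. Let $j^*\in\{0,\dots,n\}$ be the number of positive terms in this
sequence. We write
\[
\R^{(j),\circ}_+=\{\bx\in\R^n_+: x_i>0\text{ for }i\le j,\ x_i=0\text{ for }i>j\},\qquad
\R^{n,\circ}_+=\R^{(n),\circ}_+ .
\]
Let $\bx^{(j)}$ be the solution of
\begin{equation}\label{e:system}
f_1(\bx)=\dots=f_j(\bx)=0,\qquad x_{j+1}=\dots=x_n=0,
\end{equation}
where $f_1(\bx)=\tilde a_{10}-a_{11}x_1-a_{12}x_2$ and
$f_i(\bx)=-\tilde a_{i0}+a_{i,i-1}x_{i-1}-a_{i,i+1}x_{i+1}$ for $i\geq 2$. The invasion rate of
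species $j+1$ is $\I_{j+1}=f_{j+1}(\bx^{(j)})$. We denote the transition kernel of
$\BX=(X_1,\dots,X_n)$ by $P_t$ and its occupation measures by
$\Pi_t=\frac1t\int_0^t\delta_{\BX(s)}ds$, and we put
$\|\mu-\nu\|_{\rm TV}=\sup_B|\mu(B)-\nu(B)|$.

\begin{deff}
The chain is \textbf{strongly stochastically persistent} if it has a unique invariant probability
measure $\pi$ on $\R^{n,\circ}_+$ and
\[
d_\bx(t):=\|P_t(\bx,\cdot)-\pi\|_{\rm TV}\to0\quad\text{as }t\to\infty,\qquad \bx\in\R^{n,\circ}_+.
\]
\end{deff}

The main theorem of \cite{HN18a} says that the first $j^*$ species persist and the others
disappear, in the sense of time-averaged expectations. It gives strong stochastic persistence,
without a rate, when $j^*=n$ and $\Sigma$ is positive definite. It gives almost sure extinction
rates when $n=2$. Our first result removes these restrictions.

\begin{thm}\label{t:main}
Let $\Sigma$ be arbitrary and let $\BX(0)=\bx\in\R^{n,\circ}_+$.
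\begin{itemize}
\item[(i)] There is exactly one invariant probability measure $\pi^{(j^*)}$ on
$\R^{(j^*),\circ}_+$, and the law of $\BX(t)$ converges weakly to it. Almost surely,
$\Pi_t\to\pi^{(j^*)}$ weakly and $\frac1t\int_0^t\BX(s)ds\to\bx^{(j^*)}$.
\item[(ii)] Almost surely
\[
\lim_{t\to\infty}\frac{\ln X_k(t)}t=
\begin{cases}
0,&k\le j^*,\\
\I_{k}=\kappa_k/\omega_k,&k=j^*+1,\\
-\tilde a_{k0},&k>j^*+1.
\end{cases}
\]
\item[(iii)] If $\kappa_n>0$ and $\Sigma\ne0$, the chain is strongly stochastically persistent,
and $\pi^{(n)}$ has a smooth density on $\R^{n,\circ}_+$.
\end{itemize}
\end{thm}

\begin{rmk}
The condition $\Sigma\neq0$ in (iii) cannot be dropped, since the process is deterministic when
$\Sigma=0$. Parts (i) and (ii) contain Conjecture 5.1 of the 2017 preprint of \cite{HN18a}, once
the exponents printed there are corrected to those in (ii). The conjecture assumed that $\Sigma$
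is positive definite and $\kappa_{j^*+1}<0$. We need neither assumption.
\end{rmk}

Our main result describes the speed of convergence. Split the predators according to the parity
of their distance from the apex:
\[
\CE=\{2\le i\le n: n-i\text{ even}\},\qquad \CO=\{2\le i\le n: n-i\text{ odd}\}.
\]
With the convention $1/0=\infty$, and with $\pi=\pi^{(n)}$, define
\[
\theta_i=1+\frac{2a_{i0}}{\sigma_{ii}}\quad(i\ge 2),\qquad \theta_-=\min_{i\in\CE}\theta_i,\qquad
\theta=\sup\Big\{q>0:\int\|\bx\|^q\pi(d\bx)<\infty\Big\}.
\]

\begin{thm}\label{t:rate}
Assume that $n\ge2$, $\kappa_n>0$ and $\Sigma\ne0$. Let $\bx$ range over $\R^{n,\circ}_+$.
\begin{itemize}
\item[(i)] We have $\theta_-\le\theta\le\theta_n$. Moreover, $\theta<\infty$ if and only if
$\sigma_{ii}>0$ for some $i\in\CE$.
\item[(ii)] For every $\bx$ and every $r<\theta_--1$ we have $d_\bx(t)=O(t^{-r})$. For
$\pi$-almost every $\bx$,
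\begin{equation}\label{e:exact}
\limsup_{t\to\infty}\frac{\ln d_\bx(t)}{\ln t}=1-\theta .
\end{equation}
If $\Sigma$ is positive definite, or if $\theta=\theta_-$, then \eqref{e:exact} holds for every $\bx$.
\item[(iii)] Suppose that $\sigma_{nn}>0$ and $\theta_-=\theta_n$. (The second condition is
automatic for $n\le3$.) Then for every $\bx$,
\[
d_\bx(t)=t^{-2a_{n0}/\sigma_{nn}+o(1)}.
\]
\item[(iv)] If $\sigma_{22}=\dots=\sigma_{nn}=0$, there is $\eps>0$ such that
$d_\bx(t)=O(e^{-\eps t})$ for every $\bx$. In all other cases
$\int d_\bx(t)\pi(d\bx)\ge e^{-o(t)}$, and there is no $\eps>0$ such that
$d_\bx(t)=O(e^{-\eps t})$ for $\pi$-almost every $\bx$.
\end{itemize}
\end{thm}

The closest earlier work is that of Bena\"im, Bourquin and Nguyen \cite{BBN22}. They prove
Theorem \ref{t:main}(iii) when $\Sigma$ is diagonal and $\sigma_{11}>0$ or $\sigma_{nn}>0$. Under
the same assumptions they obtain the upper bound $d_\bx(t)=o(t^{-r})$ for
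\[
r<\min\{2\varrho,\ \varrho+\tfrac12\},\qquad
\varrho=\min_{i\ge2}a_{i0}\big/\max_{i\ge1}\sigma_{ii}.
\]
Since $\theta_--1\ge2\varrho$, Theorem \ref{t:rate} contains this range. It also supplies matching
lower bounds and identifies the cases in which convergence is faster than polynomial. Our theorems
cover correlated noise of any rank, as well as noise acting only on intermediate species. Two
species driven by a single Brownian motion were studied by Rudnicki \cite{R03}. Exponential
convergence was known when all predators have intraspecific competition \cite{HN18b,BBN22}.
Theorem \ref{t:rate}(iv) shows that this does not carry over to \eqref{e:stoc} once a predator is
subject to noise.

Almost sure exponential extinction for \eqref{e:stoc} was announced in \cite{BBN22}, and general
extinction criteria are given in \cite{FS24,NN26}. We therefore claim no priority for exponential
extinction as such. Convergence in law in the extinction regime was proved in \cite{HN18b,BBN22}
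for chains with intraspecific competition. An abstract criterion for it, based on almost sure
extinction, appears in \cite{BHT26}.

Section \ref{s:frame} collects basic estimates. Theorem \ref{t:main} is proved in Section
\ref{s:proofs} and Theorem \ref{t:rate} in Section \ref{s:rates}. Section \ref{s:disc} discusses
the results and states what remains open.

\section{Mathematical framework}\label{s:frame}

In Sections \ref{s:frame} and \ref{s:proofs} we allow $n=1$. Letters $C,c$ without a species
index denote positive constants that may change from line to line. We write $\Lom$ for the
generator and
\[
\langle g,h\rangle=\sum_{i,k}\sigma_{ik}x_ix_k\,\partial_ig\,\partial_kh,\qquad
\langle h\rangle=\langle h,h\rangle .
\]
An \emph{open face} is a subset of $\R^n_+$ on which some given coordinates are positive and the
others vanish. By \cite[Lemma 3.2]{HN18a}, the system \eqref{e:stoc} has unique global solutions,
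the process is Feller, and every open face is invariant. On $\R_+^{(j),\circ}$ it is a chain of
length $j$. The process $Y_i=\ln X_i$ satisfies
\begin{equation}\label{e:log}
dY_i=f_i(\BX)\,dt+dE_i .
\end{equation}
We denote by $A$ the matrix of the linear part of $f=(f_1,\dots,f_n)$.

Put $\gamma_1=a_{11}$ and $\gamma_i=\omega_{i-1}a_{i-1,i}$ for $2\le i\le n$. Terms containing
$x_{n+1}$ are understood to be zero. For $i\ge2$,
\begin{equation}\label{e:tele}
\omega_if_i(\bx)=-\omega_i\tilde a_{i0}+\gamma_{i-1}x_{i-1}-\gamma_{i+1}x_{i+1}.
\end{equation}
Hence $S_j(\bx):=\sum_{i\le j}\omega_i\ln x_i$ satisfies
\begin{equation}\label{e:S}
\Lom S_j=\sum_{i\le j}\omega_if_i=\kappa_j-\gamma_jx_j-\gamma_{j+1}x_{j+1}.
\end{equation}
It follows that \eqref{e:system} has the unique solution given by
$\gamma_ix_i^{(j)}=\kappa_i-\kappa_{i+1}+\dots\pm\kappa_j$ for $i\le j$. Since $(\kappa_i)$
decreases, $\bx^{(j)}\in\R^{(j),\circ}_+$ if and only if $j\le j^*$. Also
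$\I_{j+1}=\kappa_{j+1}/\omega_{j+1}$. Summing \eqref{e:S} over $j$ shows that
\begin{equation}\label{e:ell}
\ell_i:=(n-i+1)\omega_i>0\quad\text{satisfies}\quad (A^\top\ell)_i<0,\qquad 1\le i\le n .
\end{equation}

Let $c_1=1$, $c_i=c_{i-1}a_{i-1,i}/a_{i,i-1}$ and $\alpha=\min\{1,a_{20},\dots,a_{n0}\}$. Define
\[
U=1+\sum_{i=1}^nc_ix_i,\qquad U_k=\sum_{i=k}^nc_ix_i\quad(k\ge2).
\]
Then $\langle U\rangle\le CU^2$, $\langle U_k\rangle\le CU_k^2$, and
\begin{align}
\Lom U&=x_1(a_{10}-a_{11}x_1)-\sum_{i\ge2}a_{i0}c_ix_i\le C-\alpha U-\tfrac12a_{11}x_1^2,
\label{e:LU}\\
\Lom U_k&=c_ka_{k,k-1}x_{k-1}x_k-\sum_{i\ge k}a_{i0}c_ix_i .\label{e:LUk}
\end{align}

\begin{lm}\label{l:mom}
The following hold.
\begin{itemize}
\item[(a)] For all $s,T>0$ we have $\E_\bx\sup_{t\le T}U(\BX(t))^s\le C_{s,T}U(\bx)^s$.
\item[(b)] We have $P_tU\le e^{-\alpha t}U+C$. There is $p_0\in(1,2]$, with $p_0<\theta_i$ for all
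$i\ge2$, such that for $1\le p\le p_0$,
\[
\Lom U^p\le C-\tfrac\alpha2U^p,\qquad P_tU^p\le e^{-\alpha t/2}U^p+C .
\]
Every invariant probability measure integrates $U^{p_0}$.
\item[(c)] If $n\geq2$, there is $\eta>0$ such that
$\PP_\bx\{\inf_{t\le1}U_2(\BX(t))\ge\eta U_2(\bx)\}\ge3/4$ for all $\bx$.
\end{itemize}
\end{lm}

\begin{proof}
The drift of $\ln U(\BX)$ is bounded above and that of $\ln U_2(\BX)$ is bounded below. Both
processes have bounded diffusion coefficients. This gives (a) and (c). For (b), use \eqref{e:LU},
the bound $\Lom U^p\le pU^{p-1}(C-\alpha U)+C(p-1)U^p$, and Dynkin's formula. The last assertion
follows by integrating $P_t(U^{p_0}\wedge L)$ against the invariant measure, letting $t\to\infty$
and then letting $L\to\infty$.
\end{proof}

\begin{lm}\label{l:zero}
Let $\mu$ be an invariant probability measure on an open face, and let $h$ be a $C^2$ function on
that face. If $\Lom h\in L^1(\mu)$ and $\langle h\rangle$ is bounded, then $\mu(\Lom h)=0$.
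\end{lm}

\begin{proof}
Apply It\^o's formula to the stationary process and divide by $t$. The term
$(h(\BX(t))-h(\BX(0)))/t$ and the martingale term tend to $0$ in probability. By Birkhoff's
theorem, the remaining term converges to a random variable with mean $\mu(\Lom h)$.
\end{proof}

Let $\Phi_t$ be the semiflow of $\dot x_i=x_if_i(\bx)$ on $\R^n_+$. For $j\le j^*$ we use
Volterra's function (see \cite[Section 5.3]{HS98})
\[
G_j(\bx)=\sum_{i\le j}c_i\Big(x_i-x_i^{(j)}-x_i^{(j)}\ln\frac{x_i}{x_i^{(j)}}\Big)+\sum_{i>j}c_ix_i .
\]
Since $c_iA_{ik}=-c_kA_{ki}$ for $i\ne k$, its derivative along $\Phi_t$ is
\begin{equation}\label{e:G}
\dot G_j=-a_{11}\big(x_1-x_1^{(j)}\big)^2+\sum_{i>j}c_ix_if_i(\bx^{(j)}).
\end{equation}

\begin{lm}\label{l:ode}
Let $j\le j^*$. If $x_1,\dots,x_j>0$ and $x_{j+1}=0$, then $\Phi_t(\bx)\to\bx^{(j)}$. The
convergence is uniform on compact subsets of $\R^{(j),\circ}_+$.
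\end{lm}

\begin{proof}
When $x_{j+1}=0$ the coordinates above $j+1$ decay, because $\dot U_{j+2}\le-\alpha U_{j+2}$.
They do not affect the first $j$ coordinates. So we may work on $\R^{(j),\circ}_+$ with $j\ge 1$,
where $G_j$ is proper and nonincreasing. On an orbit with $\dot G_j\equiv0$ we have
$x_1\equiv x_1^{(j)}$. Then $f_1\equiv0$, so $x_2\equiv x_2^{(j)}$, and so on. LaSalle's principle
gives global asymptotic stability, which implies uniform convergence on compact sets.
\end{proof}

\section{Proofs}\label{s:proofs}

The first lemma is a pathwise version of the argument in \cite[Section 3]{HN18a}. The extra
ingredient is a strong law for martingales whose increments have a moment of order slightly above
one. A law of this type is also used in \cite{NN26}.

\begin{lm}\label{l:path}
Let $\bx\in\R^{n,\circ}_+$. Almost surely, $(\Pi_t)_{t\ge1}$ is tight in $\R^n_+$, and all its
limit points as $t\to\infty$ are invariant probability measures on $\R^{(j^*),\circ}_+$. Moreover,
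almost surely,
\[
\frac1t\int_0^t\BX(s)ds\to\bx^{(j^*)},\qquad \frac{Y_i(t)}t\to f_i(\bx^{(j^*)}),\quad 1\le i\le n.
\]
\end{lm}

\begin{proof}
By Lemma \ref{l:mom}, $\sup_k\E_\bx\sup_{k\le t\le k+1}U(\BX(t))^{p_0}<\infty$. The
Borel--Cantelli lemma gives $U(\BX(t))=O(t)$, so
\begin{equation}\label{e:up}
\limsup_{t\to\infty}Y_i(t)/t\le0\quad\text{almost surely}.
\end{equation}
Fix $p\in(1,p_0)$, put $r=p_0/p\in(1,2)$, and let $M$ be the martingale part of $U(\BX)^p$. The
Burkholder--Davis--Gundy inequality gives $\E_\bx\sup_{k\le t\le k+1}|M_t-M_k|^r\le C$. Chow's
theorem \cite[Theorem 2.18]{HH80} says that $M_k/k\to0$ almost surely whenever
$\sum k^{-r}\E|M_{k+1}-M_k|^r<\infty$ for some $r\in[1,2]$. With the Borel--Cantelli lemma this
gives $M_t/t\to0$. Lemma \ref{l:mom}(b) now yields $\limsup_t\Pi_t(U^p)<\infty$. Hence $(\Pi_t)$
is tight and integrates $\bx$ uniformly. As for any Feller process, almost surely all its limit
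points are invariant (see \cite[Theorem 2.2]{B18}).

Let $\mu$ be an invariant probability measure on the open face with positive coordinates
$(x_i)_{i\in I}$. By Lemma \ref{l:zero}, $\mu(f_i)=0$ for $i\in I$. If $i\ge2$ and $i-1\notin I$,
then $\mu(f_i)<0$. Therefore $I=\{1,\dots,j\}$ for some $j\geq 0$, and $\mu$ has mean $\bx^{(j)}$.
This forces $j\le j^*$. Consequently every invariant probability measure has the form
$\sum_{j\le j^*}\rho_j\mu_j$, with $\mu_j$ invariant on $\R^{(j),\circ}_+$.

Suppose $\Pi_{t_k}\to\mu=\sum\rho_j\mu_j$. By \eqref{e:log} and \eqref{e:up}, $\mu(f_i)\le0$ for
all $i$. Let $j$ be the least index with $\rho_j>0$. If $j<j^*$, then
$\mu(f_{j+1})=\rho_j\I_{j+1}>0$, a contradiction. So $\mu$ is carried by $\R^{(j^*),\circ}_+$ and
has mean $\bx^{(j^*)}$. The two limits follow from uniform integrability and \eqref{e:log}.
\end{proof}

We next verify H\"ormander's condition. In the coordinates $y_i=\ln x_i$, the drift and the
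diffusion vector fields are polynomial maps $Q:\R^n\to\R^n$ evaluated at $\bx=e^{\mathbf y}$.
Their Lie bracket is
\begin{equation}\label{e:br}
[Q,R](\bx)=\sum_kx_k\big(Q_k\,\partial_kR-R_k\,\partial_kQ\big)(\bx),\qquad
\partial_k=\partial/\partial x_k .
\end{equation}
Fix a constant vector $v\ne0$. Let $\fg$ be the Lie algebra generated by $v$ and $f$, and let
$\fh$ be the ideal of $\fg$ generated by $v$, so that $\fg=\fh+\R f$. The spaces
$\fg(\bx)=\{Q(\bx):Q\in\fg\}$ and $\fh(\bx)$ are defined on the \emph{closed} orthant, and their
dimensions are lower semicontinuous there. The fields are analytic in $\mathbf y$. Hence, in
$\R^{n,\circ}_+$, both dimensions are constant along the integral curves of $f$ and of $v$ (see
\cite{N66}). Indeed, the pullback of $Q$ by the flow of $R$ is locally the convergent series
$\sum_kt^k\,{\rm ad}_R^kQ/k!$.

\begin{lm}\label{l:horm}
If $\kappa_n>0$ and $v\ne0$, then $\fh(\bx)=\R^n$ for every $\bx\in\R^{n,\circ}_+$.
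\end{lm}

\begin{proof}
Since $f(\bx^{(n)})=0$, we have $\fh(\bx^{(n)})=\fg(\bx^{(n)})$. By Lemma \ref{l:ode} and the
remarks above, it suffices to prove that $\fg(\bx^{(n)})=\R^n$. We use induction on $n$, the case
$n=1$ being trivial.

Suppose first that $v$ is a multiple of $e_n$; this case is as in \cite{BBN22}. If $Q_i\equiv0$
for $i<m$, then \eqref{e:br} gives $[Q,f]_i\equiv0$ for $i<m-1$ and
$[Q,f]_{m-1}=-a_{m-1,m}x_mQ_m$. So $v,[v,f],[[v,f],f],\dots$ form a triangular basis of $\R^n$ at
every interior point.

Now suppose that $(v_1,\dots,v_{n-1})\ne0$. By \eqref{e:br}, setting $x_n=0$ and deleting the last
component maps $\fg$ onto the corresponding algebra of the chain of length $n-1$. Since
$\kappa_{n-1}>0$, the induction hypothesis shows that $\fg(\bx^{(n-1)})$ projects onto
$\R^{n-1}$. It also contains $f(\bx^{(n-1)})=\I_ne_n\ne0$. Thus
\begin{equation}\label{e:saddle}
\fg(\bx^{(n-1)})=\R^n .
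\end{equation}
Assume that $\CZ=\{\bx\in\R^{n,\circ}_+:\fg(\bx)\ne\R^n\}$ is nonempty. This set is invariant
under $\Phi_t$ and under the translations $\mathbf y\mapsto\mathbf y+sv$, $s\in\R$. Its closure
$\overline\CZ$ in $\R^n_+$ is invariant under $\Phi_t$, and $\fg(\bx)\neq\R^n$ on $\overline\CZ$.
We shall show that $\bx^{(n-1)}\in\overline\CZ$, contradicting \eqref{e:saddle}.

\emph{Step 1: $\overline\CZ$ meets the boundary.} The inequalities in \eqref{e:ell} are strict, so
there is a vector $\ell'$ that satisfies them and has $\ell'\cdot v\ne0$. Along $\Phi_t$,
\[
\dot U\le C-\alpha U,\qquad \ell'\cdot\dot{\mathbf y}\le C-cU .
\]
Choose $L$ so that both right-hand sides are at most $-1$ when $U\ge L$. Translation along $v$
gives points of $\CZ$ with $\ell'\cdot\mathbf y\to-\infty$. Follow $\Phi_t$ from each of them
until $U\le L$. This does not increase $\ell'\cdot\mathbf y$. We obtain a bounded sequence in
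$\CZ$ with $\ell'\cdot\mathbf y\to-\infty$, and its limit points lie on the boundary.

\emph{Step 2: moving up the chain.} By Step 1 and Lemma \ref{l:ode}, $\bx^{(j)}\in\overline\CZ$
for some $j\le n-1$. We claim that $\bx^{(j+1)}\in\overline\CZ$ if $j\le n-2$. The argument is a
form of the Butler--McGehee lemma \cite{FW84}. Choose $\eps>0$ so small that
$f_{j+1}\ge\I_{j+1}/2>0$ and $f_{j+2}<0$ on the compact set $\{G_j\le\eps\}$. Take $\bx_k\in\CZ$
with $\bx_k\to\bx^{(j)}$. Since $x_{j+1}$ grows exponentially in $\{G_j\le\eps\}$, the orbit
$\bx_k(t)=\Phi_t(\bx_k)$ reaches $\{G_j=\eps\}$ at a first time $t_k<\infty$. We have
$f_i(\bx^{(j)})<0$ for $i>j+1$, so \eqref{e:G} gives
\[
\eps-G_j(\bx_k)\le c_{j+1}\I_{j+1}\int_0^{t_k}x_{k,j+1}(t)\,dt\le2c_{j+1}x_{k,j+1}(t_k).
\]
Also $x_{k,j+2}(t_k)\le x_{k,j+2}(0)\to0$. Any limit point of $\bx_k(t_k)$ therefore belongs to
$\overline\CZ$ and has $x_1,\dots,x_{j+1}>0$ and $x_{j+2}=0$. By Lemma \ref{l:ode} its orbit
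converges to $\bx^{(j+1)}$, which proves the claim. Iterating gives
$\bx^{(n-1)}\in\overline\CZ$.
\end{proof}

\begin{lm}\label{l:small}
Let $\kappa_n>0$, $\Sigma\ne0$ and $T>0$. There are a neighborhood $B_*$ of $\bx^{(n)}$, a number
$\delta\in(0,1)$ and a probability measure $\nu$ such that $P_T(\bx,\cdot)\ge\delta\nu$ for
$\bx\in B_*$. For each compact $K\subset\R^{n,\circ}_+$ we have
$\inf_{\bx\in K}P_t(\bx,B_*)>0$ for all large $t$.
\end{lm}

\begin{proof}
Apply Lemma \ref{l:horm} with $v$ a nonzero row of $\Gamma$. It shows that \eqref{e:log} satisfies
the parabolic H\"ormander condition everywhere. Such a diffusion has a transition density that is
smooth in both space variables \cite[Theorem 3]{IK74}. The density of $P_T(\bx^{(n)},\cdot)$ is
positive somewhere, so continuity gives the first assertion.

For large $t$, Lemma \ref{l:ode} shows that $\Phi_t(K)$ is a compact subset of the interior of
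$B_*$. The noise in \eqref{e:log} is additive. By Gronwall's inequality, $\BX(t)\in B_*$ for all
starting points in $K$ whenever $\sup_{s\le t}\|\mathbf E(s)\|$ is small enough. This event has
positive probability.
\end{proof}

We now construct an averaged Lyapunov function, in the spirit of \cite{SBA11,B18,BBN22}. In Lemmas
\ref{l:V}--\ref{l:tight} we assume that $j:=j^*\ge1$, and we write $\kappa=\kappa_j>0$ and
$\mathcal D=\{\bx\in\R^n_+:x_1,\dots,x_j>0\}$. Choose $C_1$ with
$\gamma_jx_j+\gamma_{j+1}x_{j+1}\le C_1U$. Set
\[
V=\Lambda U-S_j\quad\text{on }\mathcal D,
\]
where $\Lambda$ is so large that $\Lambda(1-e^{-\alpha})\ge1+C_1/\alpha$ and
$(\Lambda-1)c_i\ge2\omega_i$ for all $i$. Then $V\ge U+\sum_{i\le j}\omega_i|\ln x_i|$, so the
sublevel sets of $V$ are compact in $\mathcal D$. By \eqref{e:S} and Lemma \ref{l:mom}(a), for all
$s,T>0$,
\begin{equation}\label{e:inc}
\E_\bx|V(\BX(t))-V(\bx)|^s\le C_{s,T}U(\bx)^s,\qquad t\le T .
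\end{equation}
We shall also use the elementary inequality
\begin{equation}\label{e:elem}
(a+z)^p\le a^p+pa^{p-1}z+C|z|^p,\qquad a>0,\ a+z\ge0,\ 1<p\le2 .
\end{equation}

\begin{lm}\label{l:V}
There are $T\ge1$ and a compact set $K\subset\mathcal D$ such that
\[
P_TV-V\le-\kappa T/2\ \text{ on }\mathcal D\setminus K,\qquad
P_TV-V\le\kappa T/4\ \text{ on }\mathcal D.
\]
\end{lm}

\begin{proof}
By \eqref{e:S}, $P_tV-V$ is the restriction to $\mathcal D$ of
\[
D_t(\bx)=\Lambda(P_tU-U)(\bx)+\int_0^t\E_\bx\big[\gamma_jX_j(s)+\gamma_{j+1}X_{j+1}(s)\big]ds-\kappa t .
\]
This function is continuous on $\R^n_+$, by the Feller property and Lemma \ref{l:mom}(a). For
$t\ge1$, Lemma \ref{l:mom}(b) and the choice of $\Lambda$ give $D_t\le-U+C(1+t)$.

If $x_k=0$ for some $k\le j$, then \eqref{e:LUk} gives
$\E_\bx U_{k+1}(\BX(s))\le e^{-\alpha s}U(\bx)$, where $U_{n+1}:=0$. The integral in $D_t(\bx)$ is
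then at most $C_1U(\bx)/\alpha$, so $D_t(\bx)\le C-\kappa t$. Hence there is $T_0\ge1$ such that
$K_t=\{D_t\ge-\kappa t/2\}$ is a compact subset of $\mathcal D$ for every $t\ge T_0$.

Put $p=p_0$. From \eqref{e:inc} and \eqref{e:elem} we get $P_{T_0}V^p\le V^p+CU^p$ on
$\mathcal D$. By Lemma \ref{l:mom}(b) and Jensen's inequality,
$P_{kT_0}V\le C(1+k)^{1/p}$ on $K_{T_0}$. The sequence $V(\BX(kT_0))$ is a supermartingale until
$\BX(kT_0)$ first lies in $K_{T_0}$. The strong Markov property at that time gives
$P_{mT_0}V\le V+C(1+m)^{1/p}$ on $\mathcal D$. Take $T=mT_0$ with $m$ large, and $K=K_T$.
\end{proof}

From now on $T$ and $K$ are fixed, and $\xi_k=\BX(kT)$.

\begin{lm}\label{l:couple}
Suppose that $j^*=n$ and $\Sigma\ne0$. There are a Markovian coupling $(\xi_k,\xi_k')$ of two
copies of the skeleton chain, which stay together after their meeting time $\tau$, and a bounded
function $h\ge0$ such that
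\begin{equation}\label{e:vk}
v_k=V(\xi_k)+V(\xi'_k)+\kappa T\,h(\xi_k,\xi_k')+\kappa Tk/8
\end{equation}
satisfies $\E[v_{k+1}-v_k\mid\CF_k]\le-\kappa T/8$ on $\{k<\tau\}$. In particular,
$\E_{\bx,\bx'}\tau\le C(V(\bx)+V(\bx'))$.
\end{lm}

\begin{proof}
Take $B_*,\delta,\nu$ from Lemma \ref{l:small}. Before $\tau$, let the two chains move
independently unless both are in $B_*$. In that case, with probability $\delta$ they move to a
common point with law $\nu$, and otherwise they move independently with kernel
$(P_T-\delta\nu)/(1-\delta)$. By Lemma \ref{l:small} there are $m_0$ and $\delta'>0$ such that
$\PP_{\bx,\bx'}\{\tau\le m_0\}\ge\delta'$ on $K\times K$. Hence
\[
h(\bx,\bx')=\E_{\bx,\bx'}\sum_{k<\tau}\1_{K\times K}(\xi_k,\xi_k')\le m_0/\delta' .
\]
Before $\tau$, the expected increment of $h$ is $-\1_{K\times K}$. By Lemma \ref{l:V}, the
expected increment of $V(\xi_k)+V(\xi_k')$ is at most $\kappa T/2$ on $K\times K$ and at most
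$-\kappa T/4$ elsewhere. This proves the drift inequality. The bound on $\E\tau$ follows because
$v_k\ge0$.
\end{proof}

\begin{lm}\label{l:tight}
For $\bx\in\mathcal D$, the laws of $\BX(t)$, $t\ge0$, are tight in $\mathcal D$.
\end{lm}

\begin{proof}
We use a last-exit decomposition, as in \cite{PR99}. Put $p=p_0$, $b=\kappa T/4$ and
$w_k=(V(\xi_k)+bk)^p+LU(\xi_k)^p$. If $\xi_k\notin K$, then \eqref{e:inc}, \eqref{e:elem} and
Lemmas \ref{l:mom}(b) and \ref{l:V} give
\[
\E[w_{k+1}-w_k\mid\CF_k]\le-pbV(\xi_k)^{p-1}+\big(C-L(1-e^{-\alpha T/2})\big)U(\xi_k)^p+CL .
\]
Choose $L$ large, and then choose $R_0\ge V(\bx)$ with $K\subset\{V\le R_0\}$, so that the
right-hand side is nonpositive when $V(\xi_k)>R_0$. For starting points in $\{V\le R_0\}$ and
$k\geq1$, optional stopping gives
\[
\PP\{V(\xi_1),\dots,V(\xi_k)>R_0,\ V(\xi_k)>R\}\le\frac{\E w_1}{(R+bk)^{p}}\le\frac C{(R+bk)^{p}} .
\]
Decompose according to the last visit to $\{V\le R_0\}$ before time $m$. For $R>R_0$ we obtain
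$\PP_\bx\{V(\xi_m)>R\}\le CR^{1-p}$, uniformly in $m$. Times that are not multiples of $T$ are
covered by \eqref{e:inc} and Lemma \ref{l:mom}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Write $j=j^*$. Lemma \ref{l:path} gives (ii) and the existence of an invariant probability measure
$\pi^{(j)}$ on $\R^{(j),\circ}_+$.

If $\sigma_{ii}>0$ for some $i\le j$, apply Lemma \ref{l:couple} to the chain of length $j$. For
$\bx\in\R^{(j),\circ}_+$ and $t\ge mT$,
\[
\|P_t(\bx,\cdot)-\pi^{(j)}\|_{\rm TV}\le\int\min\Big\{1,\frac{C(V(\bx)+V(\bx'))}m\Big\}\pi^{(j)}(d\bx').
\]
The right-hand side tends to $0$ uniformly on compact sets. If $\sigma_{ii}=0$ for all $i\le j$,
the process on $\R^{(j),\circ}_+$ is $\Phi_t$, and Lemma \ref{l:ode} applies. In both cases, for
every bounded continuous $g$,
\begin{equation}\label{e:unif}
P_tg\to\pi^{(j)}(g)\quad\text{uniformly on compact subsets of }\R^{(j),\circ}_+ .
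\end{equation}
So $\pi^{(j)}$ is unique, and Lemma \ref{l:path} gives the almost sure statements in (i). We have
also proved the convergence in (iii). The density is smooth because $\Lom^*\pi^{(n)}=0$ and
$\Lom^*$ is hypoelliptic, by Lemma \ref{l:horm} and H\"ormander's theorem.

It remains to prove convergence in law when $j<n$. We claim that $X_i(t)\to0$ in probability for
$i>j$. This follows from (ii) unless $i=j+1$ and $\kappa_{j+1}=0$. In that case put
$S(t)=S_{j+1}(\BX(t))$ and $W=\sum_{i\le j+1}\omega_iE_i$. By \eqref{e:S},
\begin{equation}\label{e:crit}
S(t)\le S(s)+W(t)-W(s)-\gamma_{j+1}\int_s^tX_{j+1}(u)\,du,\qquad s\le t .
\end{equation}
Since $\omega_{j+1}Y_{j+1}=S-S_j(\BX)$, with $S_0:=0$, Lemma \ref{l:tight} shows that it is enough
to prove $S(t)\to-\infty$ in probability. Note that $S_j,S_{j+1}\le C+C\ln U$.

Suppose that $W\not\equiv0$, and let $1\le L\le t$. By Lemma \ref{l:mom}, $U(\BX)\le L^2$
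throughout $[t-L,t]$ with probability at least $1-C/L$. On this event \eqref{e:crit} gives
\[
S(t)\le C+C\ln L+\min_{t-L\le s\le t}(W(t)-W(s)).
\]
The minimum has the law of $-\sqrt L\,|W(1)|$. Letting $t\to\infty$ and then $L\to\infty$ proves
the claim.

Suppose instead that $W\equiv0$. Then $S$ is nonincreasing. If its limit were finite, we would
have both $\int_0^\infty X_{j+1}\,dt<\infty$ and $X_{j+1}\ge c\,U(\BX)^{-C}$ with a random $c>0$.
This is impossible by Jensen's inequality, since $\Pi_t(U)$ stays bounded. The claim follows.

We conclude as in \cite{HN18b,BHT26}. The case $j=0$ is now clear, so let $j\ge1$. Fix a bounded
continuous $g$ and $\eps>0$. By the claim and Lemma \ref{l:tight}, there is a compact set
$K'\subset\R^{(j),\circ}_+$ such that each neighborhood of $K'$ in $\R^n_+$ contains $\BX(t)$ with
probability at least $1-\eps$ for large $t$. By \eqref{e:unif} and the Feller property, there is
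$s$ such that $|P_sg-\pi^{(j)}(g)|\le\eps$ on some neighborhood of $K'$. Therefore
\[
\limsup_{t\to\infty}|P_{t+s}g(\bx)-\pi^{(j)}(g)|\le\eps+2\eps\|g\|_\infty .\qedhere
\]
\end{proof}

\section{Convergence rates}\label{s:rates}

In this section $n\ge2$, $\kappa_n>0$ and $\Sigma\ne0$, so that $\mathcal D=\R^{n,\circ}_+$. Recall
that $d_\bx(t)$ is nonincreasing in $t$. For $q>1$ we say that $\bx$ satisfies $(M_q)$ if
\[
\sup_{m\ge1}\frac1m\sum_{k<m}\E_\bx U(\xi_k)^q<\infty .
\]
By Lemma \ref{l:mom}(b), every point satisfies $(M_q)$ for $q\le p_0$. The first two lemmas turn
$(M_q)$ into a rate of convergence. The mixed term in the function $w_k$ below is what avoids any
need for moments of order greater than $q$.

\begin{lm}\label{l:abstract}
Let $1\le u_k\le v_k$ be adapted sequences and let $\tau\le\infty$ be a stopping time. Write
$\E_k$ for expectation given $\CF_k$. Let $1<p\le2$, $q\ge p$ and $\rho\in(0,1)$. Suppose that on
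$\{k<\tau\}$, for all $s\ge1$,
\begin{gather*}
\E_k[v_{k+1}-v_k]\le-c+C\1_{\{v_k\le C\}},\qquad \E_ku_{k+1}^p\le\rho u_k^p+C,\\
\E_k\big[|v_{k+1}-v_k|^s+u_{k+1}^s\big]\le C_su_k^s .
\end{gather*}
Then there is $C'$, depending only on $p$, $q$ and the constants above, such that for all $m$,
\[
\E v_{m\wedge\tau}^q+\E\sum_{k<m\wedge\tau}v_k^{q-1}\le C'\Big(\E v_0^q+\sum_{k<m}\E u_k^q\Big).
\]
\end{lm}

\begin{proof}
We may assume that $\E v_0^q<\infty$. Put $s=q-p$, $u=u_k$, $v=v_k$ and $z=(v_{k+1}-v)/v>-1$. We
have
\[
(1+z)^q\le1+qz+Cz^2(1+|z|)^q,\qquad (1+z)^s\le1+C|z|(1+|z|)^s .
\]
On $\{k<\tau\}$, all conditional moments of $|z|v/u$ and of $u_{k+1}/u$ are bounded. Since
$u\le v$, it follows that
\begin{align*}
\E_kv_{k+1}^q&\le v^q-cqv^{q-1}+C+Cv^{q-2}u^2,\\
\E_k[v_{k+1}^su_{k+1}^p]&\le v^s(\rho u^p+C)+Cv^{s-1}u^{p+1}.
\end{align*}
We bound the error terms as follows. First, $v^{q-2}u^2\le v^su^p$, because $p\le2$. Second,
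$v^{s-1}u^{p+1}\le\eps v^su^p+\eps^{-q}u^q$ for every $\eps>0$, as one sees by considering
$u\le\eps v$ and $u>\eps v$ separately. Third, $v^s\le\eps v^{q-1}+C_\eps$, because $s<q-1$.
Hence, for $L$ large enough, $w_k=v_k^q+Lv_k^su_k^p$ satisfies
\[
\E_k[w_{k+1}-w_k]\le-\tfrac12cq\,v_k^{q-1}+Cu_k^q\quad\text{on }\{k<\tau\}.
\]
Sum over $k$ and use $v_k^q\le w_k\le(1+L)v_k^q$.
\end{proof}

\begin{lm}\label{l:upper}
If $\bx$ satisfies $(M_q)$, then for $m\ge1$ and $t\ge T$,
\begin{equation}\label{e:Vq}
\E_\bx V(\xi_m)^q+\sum_{k<m}\E_\bx V(\xi_k)^{q-1}\le C_\bx m,\qquad d_\bx(t)\le C_\bx t^{1-q}.
\end{equation}
\end{lm}

\begin{proof}
Let $p=\min\{q,p_0\}$. The first bound is Lemma \ref{l:abstract} with $v_k=V(\xi_k)$,
$u_k=U(\xi_k)$ and $\tau=\infty$. Its hypotheses hold by \eqref{e:inc} and Lemmas \ref{l:mom} and
\ref{l:V}.

Next, start the coupling of Lemma \ref{l:couple} with $\xi_0=\bx$ and with $\xi_0'$ distributed as
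$P_{mT}(\bx,\cdot)$. Apply Lemma \ref{l:abstract} to \eqref{e:vk} and
$u_k=(U(\xi_k)^p+U(\xi_k')^p)^{1/p}$. The first bound gives $\E v_0^q\le C_\bx m$, and $(M_q)$
gives $\sum_{k<m}\E u_k^q\le C_\bx m$. Since $v_m\ge\kappa Tm/8$,
\[
\|P_{mT}(\bx,\cdot)-P_{2mT}(\bx,\cdot)\|_{\rm TV}\le\PP\{\tau>m\}\le C_\bx m^{1-q}.
\]
Sum this over $m,2m,4m,\dots$ and use Theorem \ref{t:main}(iii).
\end{proof}

The next lemma explains the role of parity. The density of a species in $\CO$ appears as the drift
of a positive combination of the logarithms of species above it. This lets us raise its death rate
artificially.

\begin{lm}\label{l:parity}
If $1<q<\theta_-$, then every $\bx\in\R^{n,\circ}_+$ satisfies $(M_q)$.
\end{lm}

\begin{proof}
Let $p=p_0<q<\theta_-$ and $s=q-p$. We show that $(M_{s+1})$ implies $(M_q)$. Since
$s+1=q-(p_0-1)$, the lemma follows by induction, starting from the range $(1,p_0]$.

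Define
\[
g(\bx)=\sum_{i\in\CO}\frac{c_i}{\gamma_i}\sum_{k\in\CE,\,k>i}\omega_k\ln\frac{U(\bx)}{c_kx_k}.
\]
Then $0\le g\le CV$, and $\langle g\rangle$ is bounded. By \eqref{e:tele} and $\Lom\ln U\le C$,
\[
\Lom g\le C-\sum_{i\in\CO}c_ix_i .
\]
For a constant $L>0$ to be chosen, put
\[
H=U+Lg,\qquad W=H^sU^p,\qquad u=U/H\in(0,1],\qquad w_i=c_ix_i/U .
\]
Set $d_1=1+q\sigma_{11}$ and $d_i=a_{i0}$ for $i\ge2$. By \eqref{e:LU} and the Cauchy--Schwarz
inequality,
\[
\frac{\Lom U}U\le-\sum_id_iw_i+\frac CU,\qquad
\frac{\langle U\rangle}{U^2}=w^\top\Sigma w\le\sum_i\sigma_{ii}w_i .
\]
Both $\langle U,H\rangle$ and $\langle H\rangle$ differ from $\langle U\rangle$ by at most $C_LU$.
Put $r=p+su\in[p,q]$ and
\[
\psi(u)=p(p-1)+2psu+s(s-1)u^2=r(r-1)+su(1-u).
\]
Since $su(1-u)\le rs(1-u)=r(q-r)$, we have $0\le\psi(u)\le r(q-1)$. It\^o's formula now gives
\[
\frac{\Lom W}W\le\sum_i\beta_i(u)w_i+\frac{C_L}U,\qquad
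\beta_i(u)=-rd_i+\tfrac12\psi(u)\sigma_{ii}-Lsu\,\1_{\{i\in\CO\}} .
\]
If $i\notin\CO$, then $\beta_i(u)\le-r\big(d_i-\frac12(q-1)\sigma_{ii}\big)<0$, because
$q<\theta_-$. If $i\in\CO$, then $\beta_i(0)=-p\big(a_{i0}-\frac12(p-1)\sigma_{ii}\big)<0$,
because $p<\theta_i$. So $\beta_i<0$ on an interval $[0,u_0]$ that does not depend on $L$, and a
large $L$ makes $\beta_i$ negative on $[u_0,1]$ too. Thus $\beta_i\le-2\eps$ on $[0,1]$ for some
$\eps>0$ and all $i$.

Since $\sum w_i=1-1/U$, we get $\Lom W\le(-2\eps+C/U)W$. Considering $U\ge C/\eps$ and
$U<C/\eps$ separately,
\[
\Lom W\le-\eps W+CH^s\le-\eps U^q+CV^s .
\]
By Dynkin's formula and \eqref{e:inc},
\[
\eps\int_0^{mT}\E_\bx U(\BX(t))^q\,dt\le W(\bx)+C\sum_{k<m}\E_\bx V(\xi_k)^s .
\]
Under $(M_{s+1})$ the right-hand side is $O(m)$, by \eqref{e:Vq}. Finally, Lemma \ref{l:mom}(a)
gives $\E_\bx U(\xi_{k+1})^q\le C\int_{kT}^{(k+1)T}\E_\bx U(\BX(t))^qdt$, and $(M_q)$ follows.
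\end{proof}

We turn to lower bounds. With $\ell$ as in \eqref{e:ell}, set $N(\bx)=-\sum_i\ell_i\ln x_i$. Then
\begin{equation}\label{e:N}
-C-C\ln U\le N\le CV,\qquad cU-C\le\Lom N\le CU,
\end{equation}
and the martingale part of $N(\BX)$ is $-\ell\cdot\mathbf E$. The next lemma shows that the tail of
$N$ is heavier than that of $U$ by one power.

\begin{lm}\label{l:tail}
There are $c,C>0$ such that $\pi\{N>cR\}\ge cR\,\pi\{U>R\}-Ce^{-cR}$ for all large $R$.
\end{lm}

\begin{proof}
Let $\phi$ be a convex $C^2$ function with $0\le\phi'\le1$ and $\phi''$ bounded. By Lemma
\ref{l:zero} and \eqref{e:N}, $0=\pi(\Lom\phi(N))\ge\pi\big(\phi'(N)(cU-C)\big)$. Letting $\phi'$
increase to $\1_{(r,\infty)}$ gives
\begin{equation}\label{e:level}
\pi\big(U\1_{\{N>r\}}\big)\le C\pi\{N>r\},\qquad r\in\R .
\end{equation}
Suppose that $U(\bx)>R\geq4$ and $x_1\le R/4$, so that $U_2(\bx)\ge U(\bx)/2$. By Lemma
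\ref{l:mom}(c), with probability at least $1/2$ we have both
$\inf_{t\le1}U(\BX(t))\ge\eta U(\bx)/2$ and $|\ell\cdot\mathbf E(1)|\le C$. On this event, for
large $R$, \eqref{e:N} gives
\[
N(\BX(1))\ge-C-C\ln U(\bx)+c\eta U(\bx)/2>c'R .
\]
Since $\pi$ is invariant,
\[
\pi\big(U\1_{\{N>c'R\}}\big)\ge\tfrac14\eta R\,\big(\pi\{U>R\}-\pi\{x_1>R/4\}\big).
\]
For small $\eps>0$ we have $\Lom e^{\eps x_1}\le C-e^{\eps x_1}$, and hence
$\pi(e^{\eps x_1})<\infty$. Combining these facts with \eqref{e:level} proves the lemma.
\end{proof}

\begin{lm}\label{l:heavy}
The following hold as $R\to\infty$.
\begin{itemize}
\item[(a)] Let $i$ be the largest element of $\CE$ with $\sigma_{ii}>0$, if there is one. Then
\[
\pi\{U>R\}\ge R^{-\theta_+-o(1)},\qquad
\theta_+=\frac2{\omega_i^2\sigma_{ii}}\Big(\sum_{k\in\CE,\,k\ge i}\omega_k\Big)
\Big(\sum_{k\in\CE,\,k\ge i}\omega_k\tilde a_{k0}\Big).
\]
In particular, $\theta_+=\theta_n$ if $\sigma_{nn}>0$.
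\item[(b)] If $\sigma_{ii}>0$ for some $i\ge2$, then $\pi\{U>R\}\ge e^{-o(R)}$.
\end{itemize}
\end{lm}

\begin{proof}
(a) Call the two sums $\Omega$ and $\mu$, and put $Z=\sum_{k\in\CE,k\ge i}\omega_kY_k$. Then
$Z\le\Omega\ln U(\BX)+C$. By \eqref{e:tele} and the choice of $i$,
\[
Z(t)\ge Z(0)-\mu t+\omega_iE_i(t).
\]
Start the process from $\pi$ and take $t=\Omega\mu^{-1}\ln R$. We obtain
\[
\pi\{U>R\}\ge\PP_\pi\{Z(0)\ge-C\}\,\PP\{\omega_iE_i(t)>2\Omega\ln R+2C\}=R^{-\theta_+-o(1)} .
\]

(b) Let $i$ be the largest index with $\sigma_{ii}>0$. By (a) we may assume that $2\le i<n$. Then
$E_{i+1}=0$, so
\begin{equation}\label{e:two}
\dot Y_{i+1}\le a_{i+1,i}X_i,\qquad dY_i\ge-(\tilde a_{i0}+a_{i,i+1}X_{i+1})\,dt+dE_i .
\end{equation}
Start from a point in a fixed compact subset of $\R^{n,\circ}_+$ with positive $\pi$-measure. Fix
$J\ge1$ and let $m$ be a large integer. Below, $C$ and $c$ do not depend on $J$ or $m$. Let $t_k$
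be the first time at which $Y_i=Y_i(0)+k$. For $0\le k<m$ put
\[
h_k=Je^{-(m+k)/2},\qquad \mathcal A_k=\{t_{k+1}\le t_k+h_k<\infty\}.
\]
On $\mathcal A_0\cap\dots\cap\mathcal A_{k-1}$, and up to time $t_{k+1}\wedge(t_k+h_k)$, the
integral of $X_i$ is at most $C\sum_{l\le k}e^lh_l\le CJ$. By \eqref{e:two}, $X_{i+1}\le Ce^{CJ}$
up to that time. For $m$ large we have $(\tilde a_{i0}+Ca_{i,i+1}e^{CJ})h_k<1$ for every $k$. So,
on this intersection, the event $\{E_i(t_k+h_k)-E_i(t_k)\ge2\}$ implies $\mathcal A_k$. Given
$\CF_{t_k}$, this event has probability at least $e^{-C/h_k}$.

For large $m$ we have $\sum h_k\le1$, and $\sum1/h_k\le Ce^m/J$. Hence
\[
\PP_\bx\{t_m\le1\}\ge\exp(-Ce^m/J).
\]
Apply Lemma \ref{l:mom}(c) at time $t_m$ and use the invariance of $\pi$ at time $1$. This gives
$\pi\{U>ce^m\}\ge c\exp(-Ce^m/J)$ for all large $m$. Since $J$ is arbitrary, (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate} (i)]
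Let $1<q<\theta_-$. By Lemma \ref{l:parity} and Theorem \ref{t:main}(iii), $\pi(U^q\wedge L)$ is
bounded uniformly in $L$. Hence $\theta\ge\theta_-$. In particular, $\theta=\infty$ if
$\sigma_{ii}=0$ for all $i\in\CE$. Otherwise Lemma \ref{l:heavy}(a) gives
$\theta\le\theta_+<\infty$. The same lemma gives $\theta\le\theta_n$ when $\theta_n$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate} (ii) and (iii)]
The first assertion of (ii) follows from Lemmas \ref{l:upper} and \ref{l:parity}. Call $\bx$
\emph{regular} if it satisfies $(M_q)$ for all $q\in(1,\theta)$. If $\theta=\theta_-$, every point
is regular by Lemma \ref{l:parity}. In general, $U^q\in L^1(\pi)$ for $q<\theta$. By the pointwise
ergodic theorem for the Markov operator $P_T$, the averages $\frac1m\sum_{k<m}P_{kT}U^q$ converge
$\pi$-almost everywhere to a finite limit. So $\pi$-almost every point is regular.

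Suppose that $\Sigma$ is positive definite, and let $g\geq0$ be bounded and continuous. Then
$P_tg$ is a nonnegative solution of a locally uniformly parabolic equation with smooth
coefficients. Harnack's inequality gives $P_tg(\bx)\le C_{\bx,\bx'}P_{t+T}g(\bx')$ for $t\ge T$,
with a constant independent of $t$ and $g$. Take $\bx'$ regular and $g=U^q\wedge L$, and let
$L\to\infty$. This shows that every $\bx$ is regular.

Let $\bx$ be regular. Lemma \ref{l:upper} gives the inequality $\le$ in \eqref{e:exact}. For the
reverse inequality we may assume that $\theta<\infty$. Following Hairer \cite{H09}, we compare the
tails of $\pi$ and of $P_t(\bx,\cdot)$. Fix $\theta-1<r<q<\theta$ with $q>1$. There are
arbitrarily large $R$ such that
\begin{equation}\label{e:seq}
\pi\{N>R\}\ge R^{-r}.
\end{equation}
Indeed, otherwise Lemma \ref{l:tail} would give $\pi\{U>R\}=O(R^{-r-1})$, and so
$\theta\ge r+1$. On the other hand, \eqref{e:Vq} and \eqref{e:N} give
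$\PP_\bx\{N(\xi_m)>R\}\le C_\bx mR^{-q}$. For $R$ as in \eqref{e:seq} and
$m=\lfloor R^{q-r}/(2C_\bx)\rfloor$, we obtain
\begin{equation}\label{e:low}
d_\bx(mT)\ge\tfrac12R^{-r}\ge c_\bx\,m^{-r/(q-r)} .
\end{equation}
Letting $r\downarrow\theta-1$ and $q\uparrow\theta$ proves \eqref{e:exact}.

Under the assumptions of (iii) we have $\theta=\theta_-=\theta_n$, so every point is regular. By
Lemmas \ref{l:tail} and \ref{l:heavy}(a), \eqref{e:seq} now holds for \emph{all} large $R$. Hence
\eqref{e:low} holds for all large $m$, and the upper limit in \eqref{e:exact} is a limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate} (iv)]
Suppose first that $\sigma_{ii}>0$ for some $i\ge2$. By \eqref{e:N},
$N(\BX(t))\ge N(\bx)-Ct-\ell\cdot\mathbf E(t)$. For large $t$ and $N(\bx)>(C+2)t$, we therefore
have $\PP_\bx\{N(\BX(t))>t\}\ge3/4$, whereas $\pi\{N>t\}\le1/4$. By Lemmas \ref{l:tail} and
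\ref{l:heavy}(b),
\[
\int d_\bx(t)\,\pi(d\bx)\ge\tfrac12\pi\{N>(C+2)t\}\ge e^{-o(t)} .
\]
Nummelin and Tuominen \cite[Theorem 2.1]{NT82} proved the following for aperiodic positive Harris
chains: if the total variation distance to $\pi$ decays at a fixed geometric rate from
$\pi$-almost every point, then its $\pi$-average decays geometrically too. Applied to $(\xi_k)$,
this gives the last assertion of (iv).

Now suppose that $\sigma_{22}=\dots=\sigma_{nn}=0$, so that $\sigma_{11}>0$. By \eqref{e:LU},
\[
U(\BX(t))\le e^{-\alpha t}U(\bx)+C+\zeta(t),\qquad
\zeta(t)=\int_0^te^{-\alpha(t-s)}\big(X_1\,dE_1-\tfrac12a_{11}X_1^2\,ds\big).
\]
Comparison with an exponential supermartingale shows that $\E_\bx e^{\lambda\zeta(t)}\le1$ for
$0\le\lambda\le a_{11}/\sigma_{11}$. Put $\Delta=V(\BX(T))-V(\bx)$. By \eqref{e:S} and the choice
of $\Lambda$,
\[
\Delta+U(\bx)\le C+\Lambda\zeta(T)+C_1\int_0^T\zeta(t)\,dt-E_1(T).
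\]
The inequalities of H\"older and Jensen give $\lambda_1>0$ and $C_2>0$ such that
\[
\E_\bx e^{\lambda\Delta}\le e^{\lambda(C_2-U(\bx))},\qquad
0<\lambda\le\lambda_1,\quad\bx\in\R^{n,\circ}_+ .
\]
If $U(\bx)\ge C_2+1$, this is at most $e^{-\lambda}$. If $U(\bx)<C_2+1$, we use
$e^z\le1+z+z^2e^{z^+}$, together with \eqref{e:inc} and the Cauchy--Schwarz inequality. For
$\lambda\le\lambda_1/2$ this gives
\[
\E_\bx e^{\lambda\Delta}\le1+\lambda(P_TV-V)(\bx)+C\lambda^2 .
\]
By Lemma \ref{l:V}, for small $\lambda$ there is $\rho<1$ such that
$P_Te^{\lambda V}\le\rho e^{\lambda V}+C\1_K$. By Lemma \ref{l:small}, the chain $(\xi_k)$ is
irreducible and aperiodic, and $K$ is a small set. Under these conditions the geometric ergodic
theorem \cite[Theorem 15.0.1]{MT09} gives $d_\bx(t)\le Ce^{\lambda V(\bx)}e^{-\eps t}$ for some
$\eps>0$.
\end{proof}

\section{Discussion}\label{s:disc}

The numbers $\kappa_j$ decide which species of \eqref{e:stoc} survive, whatever the rank and the
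correlations of the noise. They play no part in the exponent of Theorem \ref{t:rate}(iii). For a
persistent chain with $\Sigma\ne0$ there are three regimes.
\begin{center}
\begin{tabular}{l|l}
Species subject to noise & Convergence to $\pi$\\ \hline
the prey only & exponential\\
some predator, but none in $\CE$ & faster than any power, not exponential\\
some predator in $\CE$ & polynomial, with exponent $\theta-1$
\end{tabular}
\end{center}

The proofs suggest the following informal picture. A predator without self-limitation occasionally
reaches a high density $R$. The species it eats then falls to a density of order $e^{-cR}$ and
needs a time of order $R$ to recover. These long recoveries control the speed of mixing, and they
account for the difference of one between the tail index and the exponent.

The dependence on parity reflects a trophic cascade. An outbreak of the apex predator suppresses
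species $n-1$, which releases species $n-2$, and so on down the chain. Outbreaks of species in
$\CE$ can thus be sustained, while those of species in $\CO$ are cut short by their predators. For
example, if the noise acts only on species $2$, convergence is polynomial when $n$ is even and
faster than any power when $n$ is odd.

\subsection*{Future work}
Theorem \ref{t:rate} is less complete when $\theta_-<\theta_n$, which can happen only for
$n\ge4$. In that case we have identified the exponent as $\theta-1$ and shown that
$\theta_-\le\theta\le\min\{\theta_+,\theta_n\}$, but we have no closed formula for $\theta$. The
equality $\theta=\theta_n$ can fail: if $n=4$ and $\sigma_{44}=0<\sigma_{22}$, then
$\theta<\infty=\theta_4$. We also do not know in that case whether the upper limit in
\eqref{e:exact} is a limit, or whether \eqref{e:exact} holds at every point when $\Sigma$ is
singular. Finally, the precise rate in the intermediate regime remains to be found.

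\end{document}
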